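\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\newtheorem{definition}{Definition}
\newcommand{\Z}{\mathbb{Z}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\core}{\mathrm{core}}

\title{Infinitely many infinite clusters under the FKG inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that the uniqueness theorem of Gandolfi, Keane and Russo fails in every dimension $d\geq 3$. There is a mixing, positively associated site percolation on $\Z^d$, invariant under all lattice symmetries, that has infinitely many infinite clusters. Its covariances can be made $O(|x|^{-\alpha})$ for any $\alpha<d-1$. The example is the vacant set of a Poisson process of obstacles. In this class the exponent $d-1$ is critical: faster decay implies uniqueness at almost every intensity.
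\end{abstract}

\section{Introduction}

\begin{definition}{\bf (Positive association)}
A {\it site percolation} is a random $\omega\in\{0,1\}^{\Z^d}$. A site $x$ is {\it open} if $\omega_x=1$, and a {\it cluster} is a connected component of open sites. The percolation is {\it positively associated}, or satisfies the {\it FKG inequality}, if $\P(A\cap A')\geq\P(A)\P(A')$ for all increasing events $A$ and $A'$.
\end{definition}

There are two classical uniqueness theorems for dependent percolation. Burton and Keane \cite{BK} proved that a stationary percolation with finite energy has at most one infinite cluster, in any dimension. Gandolfi, Keane and Russo \cite{GKR} reached the same conclusion on $\Z^2$ without finite energy. They assumed positive association, invariance under translations and axis reflections, and ergodicity under each coordinate translation. Their proof relies on planarity, and to our knowledge the case of higher dimensions has remained open.

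\begin{question}\label{qmain}
Does the theorem of Gandolfi, Keane and Russo hold on $\Z^d$ for $d\geq3$? That is, can positive association replace finite energy in the Burton--Keane theorem, given enough symmetry and ergodicity?
\end{question}

Ergodicity under each translation is there to exclude degenerate examples, such as a subcritical planar percolation extended to be constant in the third coordinate. Without positive association any number of infinite clusters can occur, already in the plane \cite{BK2}. The reverse exchange of hypotheses was settled by H\"aggstr\"om and Mester \cite{HM}: the planar theorem also rules out the coexistence of infinite open and closed clusters, and for this conclusion finite energy cannot replace positive association. In higher dimensions, uniqueness without finite energy has been proved for the vacant set of random interlacements \cite{Te}, and for a class of monotone models by Panagiotis and Stauffer \cite{PS}. See \cite{HJ} for a survey.

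We prove that the answer to Question \ref{qmain} is negative, even for models of the following familiar type.

\begin{definition}{\bf (Poisson obstacles)}
An {\it obstacle measure} is a translation-invariant measure $\nu$ on the nonempty subsets $S$ of $\Z^d$ such that $\nu(0\in S)<\infty$. For $u>0$, take a Poisson process of intensity $u\nu$, and declare a site open if it belongs to none of the sets in the process. The set $V^u$ of open sites is the {\it vacant set}.
\end{definition}

The complements of such sets are the stationary Poisson representable processes of \cite{FGS}. Examples are random interlacements, whose covariances decay like $|x|^{2-d}$, and discretized Poisson cylinders \cite{TW,HST}, where they decay like $|x|^{1-d}$. Every vacant set is positively associated, by the Harris--FKG inequality for Poisson processes \cite[Theorem 20.4]{LP}.

\begin{theorem}\label{main}{\bf (Non-uniqueness under positive association)}
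Let $d\geq3$ and $\alpha<d-1$. There is an obstacle measure $\nu$ such that the following hold for $V^u$, for every $u\in(0,1]$.
\begin{enumerate}
\item It is $\Aut(\Z^d)$-invariant, positively associated, mixing, and uniformly deletion tolerant.
\item $0\leq\Cov(\omega_0,\omega_x)\leq C(1+|x|)^{-\alpha}$ for all $x$.
\item Almost surely it has exactly one cluster of positive density, and infinitely many infinite clusters of density zero.
\end{enumerate}
\end{theorem}

Uniform deletion tolerance means that the conditional probability of a site being closed, given all the other sites, is bounded away from $0$. So the example even has one half of the finite energy condition. Its infinite clusters can be told apart by their densities. Hence positive association cannot replace insertion tolerance in the indistinguishability theorem of Lyons and Schramm \cite{LS} either.

The range of $\alpha$ in Theorem \ref{main} cannot be extended beyond $d-1$.

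\begin{theorem}\label{unique}{\bf (Uniqueness under faster decay)}
Let $\nu$ be an obstacle measure on $\Z^d$, $d\geq2$, and let $\chi(R)=\sum_{|x|\leq R}\nu(0,x\in S)$. If $\liminf_{R\to\infty}\chi(R)/R=0$, then for Lebesgue almost every $u>0$ the set $V^u$ almost surely has at most one infinite cluster. This applies in particular if, at some intensity, $\Cov(\omega_0,\omega_x)=O(|x|^{-\alpha})$ with $\alpha>d-1$.
\end{theorem}

Here is an outline of the proof of Theorem \ref{main}. An obstacle will be the wall of an infinite system of hollow pipes. The wall separates the inside from the outside, so it is enough that both percolate. A straight pipe would give covariances of order $|x|^{1-d}$, but other obstacles would plug it almost surely. We get around this in two steps.
\begin{enumerate}
\item The pipes are arranged in a tree, and get thicker and rarer towards the root. A path inside a thick pipe can then go around all the thinner pipes of other obstacles. This is the ``Refinement lemma''.
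\item A pipe is still crossed by many pipes that are at least as thick. So each piece of the tree is a {\it cage}, a long and narrow framework of pipes in random positions. Some route through the cage misses all the thick foreign pipes. This is the ``Pipe lemma''.
\end{enumerate}
In both steps the dimension enters through the same fact: if $d\geq3$, then for any two axis-parallel lines there is a coordinate that is constant on each of them.

Several ingredients have appeared before. Hierarchies of ever broader roads that survive random thinning are used in \cite{HM}. Thin tunnels that do not disconnect their surroundings when $d\geq3$ are used in \cite{T} to build invariant partitions. Viewing a branching structure from a typical leaf is the backward tree method of \cite{K}, and the recursion for good and bad cubes is a standard renormalization. The proof of Theorem \ref{unique} combines counting at the boundary of a box, as in \cite{BK}, with differentiating a cluster count, as in \cite{AKN}.

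Section \ref{s.def} defines the obstacles, and Section \ref{s.cov} bounds their correlations. The two lemmas above are proved in Sections \ref{s.ref} and \ref{s.pipe}. Theorem \ref{main} is deduced in Section \ref{s.main}. Section \ref{s.unique} proves Theorem \ref{unique} and can be read separately.

\section{Definitions; cages and their trees}\label{s.def}

We write $|x|$ for the supremum norm and measure distances in it. Let $\Lambda_R=\{x\in\Z^d:|x|\leq R\}$. Paths and connectedness refer to the nearest-neighbor graph. For any obstacle measure and finite $F$ we have $\P(F\subset V^u)=\exp(-u\nu(S\cap F\neq\emptyset))$, and so
\begin{equation}\label{cov}
\Cov(\omega_0,\omega_x)=e^{-2u\nu(0\in S)}\bigl(e^{u\nu(0,x\in S)}-1\bigr).
\end{equation}
For fixed $u$ this is comparable to $\nu(0,x\in S)$, and it is at most $u\nu(0,x\in S)$.

Until Section \ref{s.unique}, let $d\geq3$ and $u\in(0,1]$. We may assume $d-2<\alpha<d-1$. Fix an integer $B\geq20d^2/(d-1-\alpha)$, and put
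$$\kappa=6B,\qquad H=dB^2+1,\qquad M=B(d+H)+1,\qquad L=6M(\kappa+1)+11.$$
The {\it levels} are the integers $n\geq b$, where $b$ is chosen last and is large in terms of all these constants. The thickness, width, length and intensity of level $n$ are
$$\ell_n=L^n,\qquad p_n=\ell_n^B,\qquad r_n=p_n^B=\ell_{B^2n},\qquad \lambda_n=r_n^{-1}p_n^{-5d}.$$

\begin{definition}{\bf (Axes)}
A random {\it axis} of level $n$ with starting point $o\in\Z^d$ is obtained as follows. Choose $v$ uniformly among the vectors of $r_n^{-1}\Z^d$ with $|v|_1=1$ that satisfy $|v|\geq3/4$ if $n$ is even, and $|v|\leq1/2$ if $n$ is odd. Let $a^0=0$ and $a^{s+1}=a^s+\mathrm{sgn}(v_i)e_i$, where $i$ maximizes $(s+1)|v_i|-|a^s_i|$. Ties are broken by a uniformly random ordering of the coordinates, chosen once. Put $\gamma(sp_n)=o+p_na^s$ for $0\leq s\leq r_n/p_n$, and interpolate linearly. This gives a lattice path $\gamma(0),\dots,\gamma(r_n)$. As a set, $\gamma$ means $\{\gamma(1),\dots,\gamma(r_n)\}$.
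\end{definition}

The numbers $s|v_i|-|a_i^s|$ add up to $0$, and by induction each exceeds $-1$. Hence
\begin{equation}\label{straight}
|\gamma(t)-o-tv|\leq dp_n,\qquad |\gamma(t)-\gamma(t')|_1=|t-t'|.
\end{equation}
Suppose that axes $\gamma,\gamma'$ of levels $n-1$ and $n$ share two sites at $\ell^1$-distance $t$. By \eqref{straight} and the parity rule, $3t/4-2dp_n\leq t/2+2dp_n$. Therefore
\begin{equation}\label{transversal}
|\gamma\cap\gamma'|\leq17dp_n.
\end{equation}

\begin{definition}{\bf (Cages)}
A random {\it cage} $c$ of level $n$ consists of a random axis $\gamma_c$, with starting point $o$, and of independent uniform {\it offsets} $U_{i,k}\in\{0,\dots,p_n-1\}$, for $1\leq i\leq d$ and $1\leq k\leq\kappa$. Let
$$I_i(c)=o_i+\{0,U_{i,1},\dots,U_{i,\kappa}\}+p_n\Z.$$
The {\it skeleton} of $c$ is the set of sites $x\in\bigcup_s(\gamma_c(sp_n)+\Lambda_{p_n})$ such that $x_i\in I_i(c)$ for at least $d-1$ values of $i$. The {\it body} of $c$ is the set of sites within distance $\ell_n$ of the skeleton. Let $\mu_n$ be $\lambda_n$ times the sum, over $o\in\Z^d$, of the laws of these random cages.
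\end{definition}

The skeleton contains the axis, and the body lies within distance $3p_n$ of the axis. The measure $\mu_n$ is $\Aut(\Z^d)$-invariant, and for every site $x$,
\begin{equation}\label{density}
\mu_n(x\in\gamma_c)=\lambda_nr_n=p_n^{-5d}.
\end{equation}

\begin{definition}{\bf (Trees and walls)}
Let $\theta_n=(\lambda_{n+1}r_nr_{n+1})^{-1}$. The {\it children} of a cage $c'$ of level $n+1>b$ form a Poisson process of intensity $\theta_n|\gamma_c\cap\gamma_{c'}|\,\mu_n(dc)$. Different cages reproduce independently, and cages of level $b$ have no children. For $K>b$, let $\n_K$ be the measure on finite family trees $\tau$ obtained by taking the root according to $\mu_K$. The {\it solid} of $\tau$ is the union of the bodies of its cages. The {\it wall} of $\tau$ consists of the sites of the solid that have a neighbor outside it. The remaining sites of the solid form the {\it interior} of $\tau$.
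\end{definition}

Equivalently, $c'$ has a Poisson number of children with mean $\lambda_n/\lambda_{n+1}$. Each is an independent random cage, translated so that a uniform site of its axis falls on a uniform site of $\gamma_{c'}$.

In the {\it $K$-th model} we take a Poisson process of trees with intensity $u\n_K$. We also take an independent Poisson process of single sites, the {\it dust}, with intensity $u\lambda_*$ per site, where $\lambda_*=\ell_b^{-d-H}$. The closed sites are those in the walls and in the dust. The corresponding obstacle measure $\nu_K$ is $\Aut(\Z^d)$-invariant and does not depend on $u$. The measure in Theorem \ref{main} will be a limit of the $\nu_K$, so all our estimates have to be uniform in $K$.

By \eqref{density}, $\int\theta_n|\gamma_c\cap\gamma_{c'}|\,\mu_{n+1}(dc')=1$ for every cage $c$ of level $n$. Hence, for $b\leq n\leq K$, the cages of level $n$ in the $K$-th model have intensity $u\mu_n$.

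\section{Decay of correlations}\label{s.cov}

For a cage $c$ of level $n$, let $h_c(x)$ be the number of sites of $\gamma_c$ within distance $3p_n$ of $x$. Let $h_\tau=\sum_{c\in\tau}h_c$. Then $h_\tau\geq1$ on the solid of $\tau$. Put $w_n=\lambda_nr_n(6p_n+1)^d\leq7^dp_n^{-4d}$, so that
\begin{equation}\label{first}
\int h_\tau(0)\,d\n_K\leq\sum_{n\geq b}w_n<\infty.
\end{equation}

\begin{lemma}\label{pair}{\bf (Two-point bound)}
There is a constant $C$, independent of $K$, such that $\int h_\tau(0)h_\tau(x)\,d\n_K\leq C(1+|x|)^{-\alpha}$ for all $x$.
\end{lemma}

\begin{proof}
Expand the product over ordered pairs of cages. Consider the pairs of levels $a,a'$ whose last common ancestor has level $n$. Here a cage counts as its own ancestor. A cage of level $n$ has on average $\lambda_a/\lambda_n$ descendants of level $a$, and ordered pairs of distinct children have the product intensity. Hence these pairs contribute
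\begin{equation}\label{term}
\frac{w_aw_{a'}}{\lambda_n}\,\P(Z=x),
\end{equation}
where $Z$ is the following random displacement. Follow the path in the family tree between the two cages. It visits at most $2n$ cages. On each of them it enters and leaves at independent uniform sites of the axis, and at each of its two ends there is an extra uniform shift, in $\Lambda_{3p_a}$ and $\Lambda_{3p_{a'}}$ respectively. So $Z$ is a sum of independent increments, one for each cage on the path. The increment of a cage of level $m$ has the form $X=\gamma(t)-\gamma(t')+\xi$, where $\gamma,t,t',\xi$ are independent and $|\xi|\leq6p_m$.

Let $z\neq0$. By \eqref{straight}, the equality $\gamma(t)-\gamma(t')=z$ forces $|t-t'|=|z|_1$, and it forces $v$ or $-v$ to lie within distance $2dp_m/|z|_1$ of $z/|z|_1$. These events are independent, with probabilities at most $2/r_m$ and $C(p_m/|z|)^{d-1}$. The value $z=0$ has probability $1/r_m$. Taking $\xi$ into account, we get
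\begin{equation}\label{incr}
\P(X=z)\leq\frac{Cp_m^{2d}}{r_m(1+|z|)^{d-1}},\qquad |X|\leq2r_m.
\end{equation}

If the path has a single cage, then \eqref{term} is at most $Cp_n^{-d}(1+|x|)^{1-d}$, which is summable in $n$. Otherwise there is a top increment $X$, of level $n$, and there is an increment of level $n-1$. We give two bounds in this case.

First, $\sum_z(1+|z|)^{2-2d}<\infty$. Apply the Cauchy--Schwarz inequality to the convolution of these two increments. Since $r_n/r_{n-1}$ is constant and $B\geq18d$, we obtain
\begin{equation}\label{far}
\lambda_n^{-1}\P(Z=x)\leq Cp_n^{9d}/r_{n-1}\leq Cr_n^{-1/2}.
\end{equation}

Second, if $Z=x\neq0$, then some increment $Y$ satisfies $|Y|\geq|x|/2n$. Fix $Y$, and condition on all the increments other than $X$ and $Y$. If $Y=X$, then \eqref{incr} bounds the probability by $Cp_n^{2d}r_n^{-1}(n/|x|)^{d-1}$. If $Y\neq X$ has level $m$, then for every $y$
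\begin{align*}
\P\bigl(X+Y=y,\ |Y|\geq|x|/2n\bigr)&\leq\frac{Cp_m^{2d}}{r_m}\Bigl(\frac n{|x|}\Bigr)^{d-1}\sum_{|z|\leq2r_m}\frac{p_n^{2d}}{r_n(1+|y-z|)^{d-1}}\\
&\leq\frac{Cp_n^{4d}}{r_n}\Bigl(\frac n{|x|}\Bigr)^{d-1}.
\end{align*}
Summing over the choices of $Y$ gives
\begin{equation}\label{near}
\lambda_n^{-1}\P(Z=x)\leq Cp_n^{10d}|x|^{1-d}.
\end{equation}

Use \eqref{near} when $r_n\leq|x|^{2d}$, and \eqref{far} otherwise. As $\sum_{a,a'}w_aw_{a'}<\infty$, the total is at most $C(1+|x|)^{1-d+20d^2/B}$. This suffices, by the choice of $B$.
\end{proof}

\section{Good cubes; the ``Refinement lemma''}\label{s.ref}

Fix $K$. A site is {\it clear} if it lies in no solid of the $K$-th model and is not in the dust. Clear sites are open, and whether a site is clear does not depend on the family relations among the cages.

We generate the cages from independent ingredients. For $b\leq m\leq K$, let $\Pi_m$ be independent Poisson processes of pairs $(c,t)$, with intensities $\mu_m\otimes\mathrm{Leb}_{[0,\infty)}$. Let $\C_K$ consist of the cages of $\Pi_K$ with $t\leq u$. Given $\C_m$, let $\C_{m-1}$ consist of the cages $c$ of $\Pi_{m-1}$ with
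$$t\leq\theta_{m-1}\sum_{c'\in\C_m}|\gamma_c\cap\gamma_{c'}|.$$
Then $(\C_m)$ has the joint law of the cages of the $K$-th model, listed by level. For comparison, let $\C_m^*$ consist of the cages of $\Pi_m$ with $t\leq\beta_m:=1+1/m$. The $\C_m^*$ are independent Poisson processes.

A {\it $j$-cube} is a set $\ell_jz+[0,\ell_j)^d$ with $z\in\Z^d$. We write $Q_j(x)$ for the $j$-cube containing $x$. Two $j$-cubes are {\it adjacent} if they differ by $\pm\ell_je_i$ for some $i$.

\begin{definition}{\bf (Good cubes)}
Let $b\leq m\leq K$. A $B^2m$-cube $Q$, which has side $r_m$, is {\it defective} if one of the following holds.
\begin{itemize}
\item[(D1)] For some $x\in Q$, more than $M$ cages of $\C_m^*$ have their axes within distance $20p_m$ of $x$.
\item[(D2)] We have $m>b$, and some possible axis $\gamma$ of level $m-1$ at distance at most $10r_{m-1}$ from $Q$ satisfies $\theta_{m-1}\sum_{c'\in\C_m^*}|\gamma\cap\gamma_{c'}|>\beta_{m-1}$.
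\end{itemize}
No other cube is defective. A $b$-cube is {\it bad} if it meets the dust. For $j>b$, a $j$-cube is {\it bad} if it is defective, or if it contains two bad $(j-1)$-cubes at distance more than $4\ell_{j-1}$. The other cubes are {\it good}. A site $x$ is {\it $n$-regular} if $Q_j(x)$ is good for every $j\geq n$.
\end{definition}

Here and below, an axis is within a given distance of a set if at least one of its sites is.

\begin{lemma}\label{rare}{\bf (Bad cubes are rare)}
For $j\geq b$, the probability $q_j$ that a $j$-cube is bad is at most $\ell_j^{-H}$.
\end{lemma}

\begin{proof}
For fixed $x$, the number in (D1) is Poisson with mean at most $2(41p_m)^dp_m^{-5d}\leq1/p_m$. So (D1) has probability at most $r_m^dp_m^{-M}=r_m^{-H}/p_m$.

For fixed $\gamma$, the sum $Y=\sum_{c'}|\gamma\cap\gamma_{c'}|$ in (D2) is compound Poisson. By \eqref{transversal} its jumps are at most $J=17dp_m$. Its mean is $\beta_m/\theta_{m-1}\geq r_{m-1}p_m^{-5d}\geq Jp_m$. Since $\beta_{m-1}/\beta_m\geq1+m^{-2}$, the Chernoff bound gives
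$$\P(\theta_{m-1}Y>\beta_{m-1})\leq\exp\bigl(-m^{-4}\E Y/3J\bigr)\leq\exp\bigl(-p_m/3m^4\bigr).$$
The number of possible axes in (D2) is bounded by a fixed power of $r_m$. As $b$ is large, a $j$-cube is therefore defective with probability at most $\ell_j^{-H}/2$.

By induction, whether a $j$-cube is bad depends only on the dust in it and on the points of the $\Pi_m$ whose cages start within distance $2\ell_j$ of it. So two $j$-cubes at distance more than $4\ell_j$ are bad independently. Hence $q_b\leq\ell_b^{-H}$, and $q_j\leq\ell_j^{-H}/2+L^{2d}q_{j-1}^2$ for $j>b$. The claim follows by induction, because $L^{2d+H}\ell_b^{-H}\leq1/2$.
\end{proof}

\begin{lemma}\label{few}{\bf (Few cages near a regular site)}
If $x$ is $n$-regular and $\max(n-1,b)\leq m\leq K$, then at most $M$ cages of $\C_m$ have their axes within distance $20p_m$ of $x$.
\end{lemma}

\begin{proof}
For $m\leq k\leq K$ we have $B^2k\geq n$, so $Q_{B^2k}(x)$ is not defective. We claim that every cage of $\C_k$ with axis within distance $10r_k$ of $x$ belongs to $\C_k^*$. This holds for $k=K$. Suppose that it holds for some $k>m$, and let $c\in\C_{k-1}$ have its axis within distance $10r_{k-1}$ of $x$. Any axis meeting $\gamma_c$ is within distance $11r_{k-1}\leq10r_k$ of $x$. So every cage that contributes to the threshold for $c$ lies in $\C_k^*$. Since (D2) fails, this threshold is at most $\beta_{k-1}$, and $c\in\C_{k-1}^*$. This proves the claim. Now take $k=m$ and use that (D1) fails.
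\end{proof}

Call a $j$-cube {\it free} if its sites are $j$-regular and it misses the bodies of all cages of level at least $j$. A free cube may still be crossed by many cages of lower levels.

\begin{lemma}\label{refine}{\bf (Refinement lemma)}
To every free $j$-cube $Q$, $j\geq b$, one can assign a connected set $\core(Q)\subset Q$ of at least $L^{j-b}$ clear sites, with the following properties.
\begin{enumerate}
\item If $j=b$, then $\core(Q)=Q$.
\item If $Q$ and $Q'$ are adjacent free $j$-cubes, then $\core(Q)\cup\core(Q')$ is connected.
\item If $j>b$ and all the $(j-1)$-cubes in $Q$ are free, then $\core(Q)$ contains their cores.
\end{enumerate}
\end{lemma}

\begin{proof}
All sites of a free $b$-cube are clear, which settles the case $j=b$. Let $j>b$, and index the $(j-1)$-cubes in $Q$ by $\{1,\dots,L\}^d$. In each direction $i$, an index corresponds to an interval of $\ell_{j-1}$ integers. Call the index {\it forbidden} if it is the $i$-th index of a bad subcube. Call it forbidden also if its interval is within distance $\ell_{j-1}$ of $I_i(c)$, for some cage $c$ of level $j-1$ whose body meets $Q$.

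Since $Q$ is good, the bad subcubes forbid at most $5$ indices in each direction. By Lemma \ref{few} there are at most $M$ such cages $c$. Since $\ell_j+2\ell_{j-1}\leq p_{j-1}$, at most $\kappa+1$ points of $I_i(c)$ are relevant, and each forbids at most $3$ indices. So in each direction at most $3M(\kappa+1)+5<L/2$ indices are forbidden.

Select the subcubes that have at most one forbidden index. A bad subcube has $d$ forbidden indices. A subcube that meets a body of level $j-1$ has at least $d-1\geq2$. Hence every selected subcube is free. Let $\core(Q)$ be the union of their cores.

The selected subcubes form a union of full axis-parallel rows, so there are at least $L$ of them. Each of these rows contains a subcube with no forbidden index. Any two such subcubes are joined along selected rows, by changing one index at a time. By property 2 for $j-1$, the set $\core(Q)$ is connected.

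If $Q'=Q+\ell_je_i$, then in every direction other than $i$ some index is allowed for both $Q$ and $Q'$. This gives a selected row of $Q$ that continues as a selected row of $Q'$, and property 2 follows. In the situation of property 3, no index is forbidden.
\end{proof}

We will use two kinds of events.
\begin{itemize}
\item $G(x)$: for every $j\geq b$, all $j$-cubes within distance $3r_j$ of $x$ are good.
\item $J_n(z)$: no cage of any level $m\geq n$ has its axis within distance $20p_{m+1}$ of $z$.
\end{itemize}
Note that $J_n(z)\subset J_{n+1}(z)$. By Lemma \ref{rare} and \eqref{density},
\begin{equation}\label{GJ}
\P(G(x)^c)\leq\sum_{j\geq b}(7r_j)^d\ell_j^{-H}=7^d\sum_{j\geq b}\ell_j^{-1},\qquad
\P(J_n(z)^c)\leq\sum_{m\geq n}(41p_{m+1})^dp_m^{-5d}\leq\frac1{p_n}.
\end{equation}
Suppose that $|z-x|\leq2r_n$ and that $G(x)\cap J_n(z)$ holds. Then $Q_{n+1}(z)$ and all the $n$-cubes in it are free, directly from the definitions. By the Refinement lemma,
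\begin{equation}\label{nested}
\core(Q_n(z))\subset\core(Q_{n+1}(z)).
\end{equation}

\section{A path inside a tree; the ``Pipe lemma''}\label{s.pipe}

Let $N_0(\tau)$ be the number of cages of level $b$ in $\tau$ with $\gamma_c(1)=0$. Then $\int N_0\,d\n_K=\lambda_b$. Let $\Q_K$ be the probability measure $\lambda_b^{-1}N_0\,d\n_K$, with one of these $N_0$ cages marked uniformly at random. Denote the marked cage and its ancestors by $c_b,\dots,c_K$, and their axes by $\gamma_b,\dots,\gamma_K$. The law of this chain is
$$\lambda_b^{-1}\,\mathbf 1\{\gamma_b(1)=0\}\,\mu_K(dc_K)\prod_{n=b}^{K-1}\theta_n|\gamma_n\cap\gamma_{n+1}|\,\mu_n(dc_n).$$
The density involves only the axes. Thus consecutive axes intersect, and given the axes, the offsets are still independent and uniform.

\begin{lemma}\label{pipe}{\bf (Pipe lemma)}
Let $\tau$ have law $\Q_K$ and be independent of the $K$-th model. With probability at least $3/4$, the origin lies in a connected set of at least $L^{K-b}$ sites that are clear for the model and belong to the interior of $\tau$.
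\end{lemma}

\begin{proof}
Call the cages of the model {\it foreign}. Free cubes and the events $G$ and $J_n$ refer to the model only. Condition on $\gamma_b,\dots,\gamma_K$. Put $z_{b-1}=0$, and fix $z_n\in\gamma_n\cap\gamma_{n+1}$ for $b\leq n<K$. Then $|z_n|\leq2r_n$, and the skeleton of $c_n$ is contained in $\Lambda_{3r_n}$.

Let $T_n$ be the event that no foreign cage of a level $m$ with $\ell_m>p_n^{1/2}$ has its axis within distance $11p_m$ of $\gamma_n$. For such $m$ we have $m>n$ and $r_n<p_m^2$. So by \eqref{density},
$$\P(T_n^c)\leq\sum_{m>n}p_m^2(23p_m)^dp_m^{-5d}\leq1/p_n.$$
Let $A$ be the intersection of $G(0)$, $J_b(0)$, and all the $J_n(z_n)$ and $T_n$ with $b\leq n<K$. By \eqref{GJ} and since $b$ is large, $\P(A)\geq7/8$. Condition also on the model, and assume that $A$ holds. Then every site of the skeleton of $c_n$ is $n$-regular. We will use the randomness of the offsets to find a route through each $c_n$.

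\smallskip
{\it Choosing waypoints.} Fix $b\leq n<K$, and write $p=p_n$ and $x^s=\gamma_n(sp)$. Say that a foreign cage of level $m\geq n$ is {\it close to} $x^s$ if its axis is within distance $10p_m$ of $x^s$. Let $F_{s,i}$ be the set of integers within distance $2\ell_m$ of $I_i(c)$, for some $m\geq n$ and some foreign cage $c$ of level $m$ close to $x^s$.

By $T_n$, only levels with $\ell_m\leq p^{1/2}$ occur here, and there are at most $Bn$ of them. By Lemma \ref{few}, each of them contributes at most $M$ cages. Each cage covers at most $2(\kappa+1)\cdot5p^{1/2}$ integers of the window $[x_i^s,x_i^s+p)$. As $b$ is large, $F_{s,i}$ contains at most $p^{2/3}$ integers of this window.

The set $I_i(c_n)$ has $\kappa$ independent uniform points in the window. They all fall in $F_{s,i}$ with probability at most $p^{-\kappa/3}=p^{-2B}$. There are at most $dp^B$ pairs $(s,i)$, and $\sum_ndp_n^{-B}\leq1/8$. So with conditional probability at least $7/8$ we can choose, for all $n$ and $s$, a site
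$$y^s\in x^s+[0,p)^d\qquad\text{with}\qquad y_i^s\in I_i(c_n)\setminus F_{s,i}\quad\text{for every }i.$$
If no foreign cage is close to $x^s$, we choose $y^s=x^s$.

\smallskip
{\it Joining the waypoints.} Go from $y^s$ to $y^{s+1}$ by changing one coordinate at a time. This path stays in the box $(x^s+[0,p)^d)\cup(x^{s+1}+[0,p)^d)$. Each site $y$ on it has $y_i\in\{y_i^s,y_i^{s+1}\}$ for at least $d-1$ values of $i$. In particular, $y$ lies in the skeleton of $c_n$.

We claim that $Q_n(y)$ is free. Otherwise it meets the body of a foreign cage $c$ of some level $m\geq n$. Then $y$ is within distance $2\ell_m$ of the skeleton of $c$. It follows that $c$ is close to both $x^s$ and $x^{s+1}$, and that $y_i\in F_{s,i}\cap F_{s+1,i}$ for at least $d-1$ values of $i$. Since $2(d-1)>d$, for one of these values $y_i$ equals $y_i^s$ or $y_i^{s+1}$. This contradicts the choice of the waypoints.

Let $\pi_n$ be the concatenation of these paths over $s$. It passes through $z_{n-1}$ and $z_n$. Indeed, let $z$ be one of these two sites. It lies on the segment from $x^s$ to $x^{s+1}$ for some $s$. As $J_n(z)$ holds, no foreign cage is close to either endpoint, so this segment is part of $\pi_n$.

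\smallskip
{\it Joining the levels.} Take the union of $\core(Q_K(z_{K-1}))$ and of the sets $\core(Q_n(y))$, for $b\leq n<K$ and $y\in\pi_n$. By the Refinement lemma, and by \eqref{nested} applied at each $z_n$, this union is connected. It contains $0$, it has at least $L^{K-b}$ sites, and all of them are clear. Finally, if an $n$-cube meets the skeleton of $c_n$, then its sites and their neighbors lie in the body of $c_n$. So the union is contained in the interior of $\tau$.
\end{proof}

\section{Infinitely many infinite clusters}\label{s.main}

For a stationary percolation, almost surely every cluster $\mathcal K$ has a density $\lim_R|\mathcal K\cap\Lambda_R|/|\Lambda_R|$; see \cite[Theorem 1]{BK}. The following variant of the argument of Newman and Schulman \cite{NS} shows what remains of uniqueness under positive association alone.

\begin{proposition}\label{dense}
An ergodic, positively associated site percolation on $\Z^d$ almost surely has at most one cluster of positive density.
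\end{proposition}

\begin{proof}
Suppose not. The largest density of a cluster is an almost sure constant $\rho>0$. Let $A_k$ be the increasing event that the union of the clusters meeting $\Lambda_k$ has lower density greater than $\rho$. For some $k$ it has positive probability. By positive association, with positive probability $A_k$ holds and all of $\Lambda_k$ is open. Then a single cluster has density greater than $\rho$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The nonempty subsets of $\Z^d$ form a locally compact space in the product topology. The sets $\{S:S\cap F\neq\emptyset\}$, with $F$ finite, are compact and open and exhaust this space. By \eqref{first}, their $\nu_K$-measures are bounded in $K$. So along a subsequence $\nu_K$ converges vaguely to an $\Aut(\Z^d)$-invariant obstacle measure $\nu$. For every $u$ the probabilities $\P(F\subset V^u)$ converge, and therefore the $K$-th models converge in law to the vacant set of $u\nu$. We work along this subsequence.

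\smallskip
{\it Properties 1 and 2.} Lemma \ref{pair} gives $\nu(0,x\in S)\leq C(1+|x|)^{-\alpha}$. With \eqref{cov}, this proves property 2. For finite $F$ and $F'$,
$$\frac{\P(F\cup(F'+x)\subset V^u)}{\P(F\subset V^u)\,\P(F'\subset V^u)}=\exp\bigl(u\nu(S\text{ meets both }F\text{ and }F'+x)\bigr)\longrightarrow1$$
as $|x|\to\infty$. By inclusion--exclusion, the vacant set is mixing. In particular, it is ergodic under every nonzero translation. It is positively associated, like every vacant set. Since $\nu\geq\lambda_*\sum_x\delta_{\{x\}}$, it is the intersection of a random set with an independent Bernoulli percolation of density $e^{-u\lambda_*}<1$. This gives uniform deletion tolerance.

\smallskip
{\it The outer cluster.} Let $x\in[0,\ell_j)^d$. In the $K$-th model, the event $G(0)\cap J_b(0)\cap G(x)\cap J_b(x)$ has probability at least $1/2$, by \eqref{GJ}. On this event, \eqref{nested} shows that $0$ and $x$ both lie in $\core(Q_j(0))$. So they are connected inside $Q_j(0)$ with probability at least $1/2$. This is a local event, so the bound holds in the limit too. Thus the cluster $\mathcal K_0$ of the origin satisfies $\E|\mathcal K_0\cap\Lambda_R|\geq R^d/2$ for all $R$. It has positive density with positive probability. By ergodicity and Proposition \ref{dense}, almost surely there is exactly one cluster of positive density.

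\smallskip
{\it The inner clusters.} We have $N_0(\tau)\leq h_\tau(0)$. So by Lemma \ref{pair}, the $\Q_K$-expectation of $\sum_{x\in\Lambda_R}h_\tau(x)$ is at most $CR^{d-\alpha}$ for $R\geq1$, and $d-\alpha<2$. Apply Markov's inequality along the powers of $2$. We get a constant $D$, independent of $K$, such that with $\Q_K$-probability at least $3/4$,
\begin{equation}\label{thin}
\sum_{x\in\Lambda_R}h_\tau(x)\leq DR^2\qquad\text{for all }R\geq1.
\end{equation}

Call a tree $\tau$ of the $K$-th model {\it successful} if it satisfies \eqref{thin}, and the conclusion of the Pipe lemma holds for $\tau$ and the model with $\tau$ removed. By the Mecke formula \cite[Theorem 4.1]{LP}, the Pipe lemma and \eqref{thin},
$$\E\sum_{\tau\text{ successful}}N_0(\tau)\geq u\lambda_b/2.$$
If $\tau$ is successful, then $N_0(\tau)\leq D$, and the origin lies in the solid of $\tau$ and of no other tree. So the sum is at most $D$, and a successful tree exists with probability at least $u\lambda_b/2D$.

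For a successful $\tau$, the connected set given by the Pipe lemma is open, since it avoids the wall of $\tau$ as well as all the other obstacles. An open path cannot leave the solid of $\tau$, because it would have to visit the wall. Hence, whenever $L^{K-b}\geq k$, the event
$$|\mathcal K_0|\geq k\qquad\text{and}\qquad|\mathcal K_0\cap\Lambda_R|\leq DR^2\ \text{ for all }R\geq1$$
has probability at least $u\lambda_b/2D$ in the $K$-th model. This event is closed in the product topology, so the same lower bound holds in the limit. Let $k\to\infty$. Since $d\geq3$, we conclude that with positive probability $\mathcal K_0$ is infinite and has density zero.

By the ergodic theorem, the union of the infinite clusters of density zero has positive density almost surely. So there are infinitely many of them.
\end{proof}

\section{Uniqueness above the exponent $d-1$}\label{s.unique}

\begin{proof}[Proof of Theorem \ref{unique}]
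The last assertion follows from \eqref{cov}, so we prove the first. We may assume $\nu\neq0$. Write $\eta$ for the process of obstacles, $\P_u$ for its law, and $V(\eta)$ for its vacant set. Say that two sites with $|x|=R$ are equivalent if they are equal or are joined by an open path in $\Lambda_R$. Let $N_R(\eta)$ be the number of classes. Adding an obstacle refines the partition, so it cannot decrease $N_R$.

Only the obstacles meeting $\Lambda_R$ matter here, and they have finite total intensity. So $f_R(u)=\E_uN_R$ is smooth, and differentiating the Poisson weights gives
\begin{equation}\label{russo}
f_R'(u)=\int\E_u\bigl[N_R(\eta+\delta_S)-N_R(\eta)\bigr]\,\nu(dS)\geq0,\qquad\int_0^\infty f_R'(u)\,du\leq CR^{d-1}.
\end{equation}
Choose $R_i\to\infty$ with $\chi(2R_i)/R_i\to0$. By \eqref{russo} and Fatou's lemma,
\begin{equation}\label{ae}
\liminf_{i\to\infty}\chi(2R_i)R_i^{-d}f_{R_i}'(u)=0\qquad\text{for almost every }u.
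\end{equation}
We show that this limit is positive at every $u$ where uniqueness fails.

At such a $u$, there are $k$ and $y,z\in\Lambda_k$ such that with positive probability $y$ and $z$ lie in distinct infinite clusters. Let $m$ be the least integer for which this has positive probability together with the event that exactly $m$ obstacles meet $\Lambda_k$. Then $m\geq1$. Given that $m$ obstacles meet $\Lambda_k$, they are iid and independent of the others. Removing the last one leaves a configuration distributed as $\eta$ conditioned on having $m-1$ such obstacles. If $y$ and $z$ were in distinct infinite clusters before the removal, then they are still in infinite clusters after it. By the minimality of $m$, they are then almost surely connected.

Consequently, for some $t\geq k$, the following set $W$ of pairs $(\eta,S)$ has measure $g>0$ under $\P_u\otimes\nu$: the set $S$ meets $\Lambda_k$, the sites $y$ and $z$ are connected in $V(\eta)\cap\Lambda_t$, and they lie in distinct infinite clusters of $V(\eta)\setminus S$.

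Let $W_x$ be the translate of $W$ by $x\in\Lambda_{R-t}$. On $W_x$, the sites $x+y$ and $x+z$ are joined inside $\Lambda_R$ to two different boundary classes of $\eta+\delta_S$. These lie in a single class of $\eta$. So $N_R(\eta+\delta_S)-N_R(\eta)\geq1$ on $\bigcup_xW_x$. On $W_x\cap W_{x'}$, the set $S$ meets both $x+\Lambda_k$ and $x'+\Lambda_k$. Hence, for every $x$,
$$\sum_{x'\in\Lambda_{R-t}}(\P_u\otimes\nu)(W_x\cap W_{x'})\leq|\Lambda_k|^2\chi(2R).$$
By \eqref{russo} and the Cauchy--Schwarz inequality,
$$f_R'(u)\geq(\P_u\otimes\nu)\Bigl(\bigcup_xW_x\Bigr)\geq\frac{g^2\,|\Lambda_{R-t}|}{|\Lambda_k|^2\,\chi(2R)}.$$
So the limit in \eqref{ae} is positive at $u$, as claimed.
\end{proof}

\section{Questions and further directions}

The proof of Theorem \ref{unique} varies the intensity. It leaves out a null set of intensities, and it does not apply to percolations that are not vacant sets.

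\begin{question}
Suppose that a stationary, positively associated site percolation on $\Z^d$ has covariances $O(|x|^{-\alpha})$ for some $\alpha>d-1$. Must it have at most one infinite cluster? What happens at $\alpha=d-1$?
\end{question}

In many models, positive association is derived from the stronger FKG lattice condition. We have no reason to expect that our example satisfies it.

\begin{question}
Can a mixing, $\Aut(\Z^d)$-invariant percolation that satisfies the FKG lattice condition have more than one infinite cluster?
\end{question}

\end{document}
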